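# A short proof of the determinantal representation of distinguished varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Agler–McCarthy representation theorem for distinguished varieties, in the sharp form stated by Knese. The unitary matrix in the theorem is the transition matrix between two orthonormal bases of one finite-dimensional space. The proof uses no Riemann surfaces, operator models, sums of squares formulas or spectral factorization.

## 1. Introduction

Let $\mathbb D$ be the open unit disk and $\mathbb T$ the unit circle. For $p\in\mathbb C[z,w]$, let $Z_p\subset\mathbb C^2$ be its zero set. We say that $p$ has degree $(n,m)$ if it has degree $n$ in $z$ and degree $m$ in $w$. A nonempty set $V=Z_p\cap\mathbb D^2$ is a *distinguished variety* if it exits the bidisk through the torus, that is, if

$$\overline V\subset\mathbb D^2\cup\mathbb T^2. \tag{1}$$

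**Theorem** (Agler–McCarthy [2], in the form of Knese [11, Theorem 2.1]). *Let $V$ be a distinguished variety, defined by a polynomial $p$ of minimal degree $(n,m)$. Then there is a unitary matrix*

$$U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\quad\text{on }\mathbb C^m\oplus\mathbb C^n$$

*with the following properties.*

(i) *$D$ has no unimodular eigenvalues.*

(ii) *$p$ is a constant multiple of*

$$\det\begin{pmatrix}A-wI_m&zB\\ C&zD-I_n\end{pmatrix}.$$

(iii) *The rational matrix function $\Phi(z)=A+zB(I_n-zD)^{-1}C$ is inner, and*

$$V=\{(z,w)\in\mathbb D^2:\det(wI_m-\Phi(z))=0\}.$$

### Earlier proofs

**Hardy spaces on a Riemann surface.** Agler and McCarthy [2, §1] desingularize the projective closure of $Z_p$ and push harmonic measure forward to a measure $\mu$ on $\overline V\cap\mathbb T^2$. They show that every point of $V$ is a bounded point evaluation for $H^2(\mu)$. A theorem of Ahern and Sarason [3] gives density of the span of the evaluation functionals, so multiplication by $z$ and by $w$ are pure isometries. The Sz.-Nagy–Foiaș model, or the reproducing kernel argument of [2, §2], then produces $\Phi$.

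Bhattacharyya, Kumar and Sau [5] replace the last stage by the Berger–Coburn–Lebow theorem [4], but quote the same construction of $\mu$. That construction is still used in recent extensions to other domains [10].

**Sums of squares.** Knese [11] first proves, by analytic continuation, a description of $Z_p$ outside the bidisk and a reflection symmetry of $p$. He then shows that certain reflected derivatives have no zeros in $\mathbb D^2$. To these he applies the Cole–Wermer sums of squares theorem [6], a form of Andô's inequality, with control of the number of squares. Geronimo, Iliev and Knese [8, §10] extend this method to a larger class of curves.

**Spectral factorization.** Following Kummert, Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [9, §§2–3] construct unitary determinantal representations of self-reversive polynomials with no zeros in $\mathbb D^2$. They use the Schur–Cohn criterion, the matrix Fejér–Riesz theorem, minimal contractive realizations and approximation by generic polynomials. Their result gives (ii) once Knese's two preliminary results on $Z_p$ are known.

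### What is new

The theorem is known, and the contribution is the proof. The Hardy space proofs recover every point of $V$ from the Hilbert space, and their hard part is constructing a measure good enough for this. We show that none of this work is needed. For irreducible $p$, *any* probability measure on $Z_p\cap\mathbb T^2$ that annihilates $z\,\mathbb C[z,w]$ produces $U$ directly. The determinant need only vanish almost everywhere on the boundary, since a degree count then identifies it with $p$. A suitable measure exists by the maximum principle in the disk.

Desingularization, harmonic measure, point evaluations, the density theorem, purity and the functional model all drop out. Singular points need no attention. We also need no information about $Z_p$ outside the closed bidisk, and Knese's two preliminary results become short corollaries (§3).

Apart from linear algebra and orthogonal projections, we use only these textbook facts:

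- The residue theorem and the maximum principle in one variable.
- The Hahn–Banach and Riesz theorems, in the following form [12, §5.22]. Let $X$ be a compact Hausdorff space and $L$ a linear functional on a subspace of $C(X)$ containing $1$. If $\|L\|=L(1)=1$, then $L$ is integration against a probability measure on $X$.
- The weak Bézout theorem [7, §1.6]: two polynomials in $\mathbb C[z,w]$ with no common factor have only finitely many common zeros.

Several ingredients are borrowed, and all are proved below. The space $H^2(\mu)$ and the form of $U$ come from [2]. The decomposition (5) is the elementary identity underlying [4]. The bound (4) is due to Agler, Knese and McCarthy [1, §1], who study pure algebraic pairs of isometries through the functional model and relate them to the polynomial hull of $Z_p\cap\mathbb T^2$. Sums over roots, the comparison of degrees and the computations of Step 4 appear in [11].

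## 2. Proof of the theorem

For a unitary $U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ on $\mathbb C^k\oplus\mathbb C^l$, put

$$M_U(z,w)=\begin{pmatrix}A-wI_k&zB\\ C&zD-I_l\end{pmatrix},\qquad d_U=\det M_U .$$

For $x\in\mathbb C^k$ and $y\in\mathbb C^l$ we have

$$M_U(z,w)\binom xy=0\quad\Longleftrightarrow\quad U\binom{x}{zy}=\binom{wx}{y}. \tag{2}$$

We use the minimality of $p$ only through the following consequence:

> (M) Every irreducible factor of $p$ has a zero in $\mathbb D^2$.

Indeed, any other factor could be deleted without changing $V$.

Steps 1–3 prove (ii), and in them **we may assume that $p$ is irreducible**. To see this, note that by (M) and (1) each irreducible factor of $p$ defines a distinguished variety. Moreover, (ii) passes to products: degrees add, and the unitary with blocks $A_1\oplus A_2,\dots,D_1\oplus D_2$ satisfies $d_U=d_{U_1}d_{U_2}$.

### Step 1. A measure

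*There is a probability measure $\mu$ on $X=\overline V\cap\mathbb T^2\subset Z_p$ such that*

$$\int zf\,d\mu=0\qquad\text{for all }f\in\mathbb C[z,w]. \tag{3}$$

Let $0<r<1$. By (1), the compact set $\overline V\cap\{|z|\le r\}$ lies in $\mathbb D^2$. So there is $s\in(0,1)$ such that $p(z,w)\ne0$ whenever $|z|\le r$ and $s\le|w|<1$.

For a polynomial $f$ and $z\in\mathbb D$, let $T_f(z)$ be the sum of $f(z,w)$ over the zeros $w\in\mathbb D$ of $p(z,\cdot)$, counted with multiplicity. By the residue theorem,

$$T_f(z)=\frac1{2\pi i}\int_{|w|=s}f(z,w)\,\frac{\partial_wp(z,w)}{p(z,w)}\,dw\qquad(|z|<r).$$

Since $r$ is arbitrary, $T_f$ is holomorphic in $\mathbb D$. In particular, the integer-valued function $T_1$ is a constant $N$, and $N\ge1$ because $V\neq\emptyset$.

As $|z|\to1$, points $(z,w)\in V$ can accumulate only on $X$, by (1). Hence $X\ne\emptyset$, and the maximum principle gives

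$$|T_f(0)|\le\limsup_{|z|\to1}|T_f(z)|\le N\max_X|f| .$$

Thus $L(f|_X)=T_f(0)/N$ is a well-defined linear functional with $\|L\|=L(1)=1$. Let $\mu$ be a probability measure on $X$ representing it. Then (3) holds because $T_{zf}(0)=0$.

### Step 2. Two orthonormal bases

Let $H$ be the closure of the polynomials in $L^2(\mu)$. Multiplication by $z$ and by $w$ are isometries of $H$, since $X\subset\mathbb T^2$. Put

$$E=H\ominus zH,\qquad F=H\ominus wH .$$

By (3), the unit vector $1$ lies in $E$. We claim that

$$k:=\dim E\le m,\qquad l:=\dim F\le n. \tag{4}$$

Since $p$ is irreducible and has zeros on $\mathbb T^2$, it is not divisible by $z$. So $p(0,w)\not\equiv0$. Dividing $f(0,w)$ by $p(0,w)$, we can write any polynomial $f$ as

$$f=gp+zh+\rho(w),\qquad\deg\rho<m,$$

with polynomials $g,h,\rho$. The term $gp$ is zero in $H$, and $zh\perp E$. A vector in $E$ orthogonal to $1,w,\dots,w^{m-1}$ is therefore orthogonal to every polynomial, and so is zero. This proves $k\le m$. Exchanging the variables proves $l\le n$.

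Substituting each of the decompositions $H=E\oplus zH$ and $H=F\oplus wH$ into the other gives

$$E\oplus zF\oplus zwH=H=F\oplus wE\oplus zwH .$$

Therefore

$$E\oplus zF=wE\oplus F. \tag{5}$$

Let $Q$ be a column listing an orthonormal basis of $E$, with first entry the constant function $1$. Let $P$ be a column listing an orthonormal basis of $F$ (empty if $l=0$). By (5), the columns $\binom{Q}{zP}$ and $\binom{wQ}{P}$ list two orthonormal bases of the same space. So there is a constant unitary matrix $U$ on $\mathbb C^k\oplus\mathbb C^l$ with

$$U\binom{Q}{zP}=\binom{wQ}{P}\qquad\mu\text{-almost everywhere}. \tag{6}$$

### Step 3. Counting degrees

The first entry of $Q$ is $1$, so (2) and (6) show that $d_U=0$ almost everywhere. Thus $\mu$ is carried by $Z_p\cap Z_{d_U}$. This set is infinite, because $1,z,z^2,\dots$ are orthonormal in $L^2(\mu)$ by (3). Since $p$ is irreducible, the weak Bézout theorem shows that $p$ divides $d_U$.

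The polynomial $d_U$ is nonzero, since $d_U(0,w)=\pm\det(A-wI_k)$. Its degree is at most $(l,k)$, since the entries of $M_U$ are affine, $z$ occurs in only $l$ columns, and $w$ occurs in only $k$. Together with (4), this forces $(l,k)=(n,m)$ and $p=c\,d_U$ for a constant $c\ne0$. This proves (ii).

### Step 4. The remaining assertions

Now let $p$ be the original, possibly reducible, polynomial, and let $U$ satisfy (ii).

Suppose that $Dy=\lambda y$ with $y\ne0$ and $|\lambda|=1$. Unitarity gives $\|By\|^2+\|Dy\|^2=\|y\|^2$, so $By=0$. Then $M_U(\bar\lambda,w)\binom0y=0$ for every $w$. Hence $z-\bar\lambda$ divides $p$, contrary to (M). This proves (i).

Since $\|D\|\le1$, it follows from (i) that $I-zD$ is invertible for $|z|\le1$. So $\Phi$ has no poles in $\overline{\mathbb D}$. With $G(z)=(I-zD)^{-1}C$, we have

$$U\binom{I}{zG}=\binom{\Phi}{G},\qquad\text{and hence}\qquad I-\Phi^*\Phi=(1-|z|^2)\,G^*G .$$

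Thus $\Phi$ is unitary on $\mathbb T$, that is, inner. Finally, taking a Schur complement gives

$$d_U(z,w)=\det(zD-I)\,\det(\Phi(z)-wI)\qquad(|z|\le1).$$

The first factor does not vanish, so (iii) follows from (ii). $\blacksquare$

Because only (M) was used, the proof also covers defining polynomials with repeated factors.

## 3. An example and a corollary

**Example.** Let $p=w^2-z^3$, and write $z=t^2$, $w=t^3$. Normalized arc length on $|t|=1$ satisfies (3), and $H$ is the closed span of $1,t^2,t^3,t^4,\dots$. We may take $Q=(1,t^3)^{\mathsf T}$ and $P=(1,t^2,t^4)^{\mathsf T}$. The two bases in (6) are

$$(1,\,t^3,\,t^2,\,t^4,\,t^6)\qquad\text{and}\qquad(t^3,\,t^6,\,1,\,t^2,\,t^4).$$

So $U$ is a permutation matrix, and $\Phi(z)=\begin{pmatrix}0&1\\ z^3&0\end{pmatrix}$.

The proof in [11] begins by establishing the next two facts. Here they follow from the theorem.

**Corollary** ([11, Propositions 4.1 and 4.3]). *Let $p$ be as in the theorem, and let $\mathbb E=\mathbb C\setminus\overline{\mathbb D}$. Then:*

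(a) $Z_p\subset\mathbb D^2\cup\mathbb T^2\cup\mathbb E^2$.

(b) $p(z,w)=\gamma\,z^nw^m\,\overline{p(1/\bar z,1/\bar w)}$ *for some unimodular constant $\gamma$.*

*Proof.* (a) Let $p(z_0,w_0)=0$. By (ii) and (2), there is a nonzero vector $\binom xy$ with $U\binom{x}{z_0y}=\binom{w_0x}{y}$. Taking norms gives

$$(1-|w_0|^2)\|x\|^2=(1-|z_0|^2)\|y\|^2 .$$

If $x=0$, then $|z_0|=1$ and $M_U(z_0,w)\binom 0y=0$ for every $w$. So $z-z_0$ divides $p$, contrary to (M). In the same way, $y\ne0$. Hence $1-|z_0|^2$ and $1-|w_0|^2$ are both positive, both zero or both negative.

(b) Write $M_U=UZ-W$, where $Z=I_m\oplus zI_n$ and $W=wI_m\oplus I_n$. On $\mathbb T^2$ the matrices $Z$ and $W$ are unitary, so $M_U=-UZM_U^*W$. Taking determinants gives

$$d_U=(-1)^{m+n}(\det U)\,z^nw^m\,\overline{d_U}\qquad\text{on }\mathbb T^2 .$$

Since $p=c\,d_U$, this proves (b) on $\mathbb T^2$. Both sides of (b) are polynomials, so they agree everywhere. $\blacksquare$
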